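\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$L_p$-Minkowski averages of nearly convex sets]{On the volume of $L_p$-Minkowski averages of nearly convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A40; Secondary: 52A30, 52A39, 60E15}
\keywords{$L_p$-Minkowski average, $L_p$-Brunn-Minkowski theory, Bobkov-Madiman-Wang conjecture, star-shaped set, supremal convolution}


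\begin{abstract}
In 2011 Bobkov, Madiman and Wang conjectured that the volume of the Minkowski average $(A+\cdots+A)/k$ of a compact set $A\subset\R^n$ is nondecreasing in $k$. This is known to fail for $n\geq 12$. Fradelizi, Manui, Meyer, Szusterman and Zvavitch recently asked the same question for the $L_p$-Minkowski averages $A_p(k)$. The dimension of their counterexamples grows linearly with $p$, so that in each fixed dimension $n\geq3$ the question remained open for large $p$. We answer it in the negative for every $n\geq 20$ and every $p\in[1,\infty)$; that is, we find a compact set $A\subset\R^n$ with
\[
|A_p(3)|_n<|A_p(2)|_n .
\]
The set $A$ is a union of two origin-symmetric polytopes and is arbitrarily close to its convex hull.

We also show that the volume can decrease at the $k$-th step as soon as $n\geq 120k+48$. For $p=1$ the earlier examples need a dimension of order $k\log k$. Finally, we prove a sharp inclusion between consecutive $L_p$-sums, valid in all dimensions, and give a functional counterpart of the counterexamples.
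\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$ and write $|\cdot|_n$ for the Lebesgue measure and $\conv A$ for the convex hull of a set $A$. A set is called star-shaped if it contains the segment joining the origin to each of its points. The Minkowski sum of $A,B\subset\R^n$ is $A+B=\{x+y\colon x\in A,\ y\in B\}$. For nonempty compact sets its volume obeys the Brunn-Minkowski inequality (see \cite{Schneider})
\begin{equation}\label{e:BM}
|A+B|_n^{1/n}\geq |A|_n^{1/n}+|B|_n^{1/n}.
\end{equation}
Repeated addition makes a set closer to convex. By the theorem of Shapley, Folkman and Starr \cite{Starr}, the averages
\[
A_1(k)=\left\{\frac{x_1+\cdots+x_k}{k}\colon x_1,\dots,x_k\in A\right\}
\]
of a nonempty compact set converge to $\conv A$ in the Hausdorff metric. We refer to the survey \cite{FMMZ2} for this effect and the ways of measuring it.

Bobkov, Madiman and Wang \cite{BMW} proposed a fractional strengthening of \eqref{e:BM}, which for equal summands says that $|A_1(k)|_n$ is nondecreasing in $k$. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ1,FMMZ2} proved this for $n=1$ and disproved it for $n\geq12$. Their example is a union of convex sets lying in $k$ complementary subspaces. It gives a decrease at the $k$-th step in all dimensions beyond a threshold of order $k\log k$. In the positive direction, Fradelizi, L\'angi and Zvavitch \cite{FLZ} proved monotonicity for star-shaped sets when $k\geq\max\{2,(n-1)(n-2)\}$. The case of distinct summands is studied in \cite{BM}.

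Let $p\in[1,\infty)$ and $\frac1p+\frac1q=1$. For convex bodies $K,L$ with the origin in their interiors, Firey \cite{Firey} defined the $L_p$-sum $K+_pL$ through its support function,
\begin{equation}\label{e:Firey}
h_{K+_pL}=\left(h_K^p+h_L^p\right)^{1/p}.
\end{equation}
Lutwak, Yang and Zhang \cite{LYZ} introduced, for arbitrary sets, the sum
\begin{equation}\label{e:LYZ}
A+_pB=\left\{(1-t)^{1/q}x+t^{1/q}y\colon x\in A,\ y\in B,\ 0\leq t\leq1\right\},
\end{equation}
where both coefficients are read as $1$ when $p=1$. They proved that \eqref{e:LYZ} agrees with \eqref{e:Firey} on Firey's class, and that \eqref{e:BM} holds for $+_p$ with the exponent $p/n$. The operation \eqref{e:LYZ} is commutative and associative. The $k$-fold sum of $A$ and its \emph{$L_p$-Minkowski average} are
\begin{equation}\label{e:average}
A_p[k]=\left\{\sum_{i=1}^k t_i^{1/q}x_i\colon x_i\in A,\ t_i\geq0,\ \sum_{i=1}^kt_i=1\right\},\qquad A_p(k)=k^{-1/p}A_p[k].
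\end{equation}

Fradelizi, Manui, Meyer, Szusterman and Zvavitch \cite{FMMSZ} showed that $|A_p(k)|_n$ tends to $|\conv(A\cup\{0\})|_n$ for every compact $A$ and every $p\in(1,\infty)$. They asked whether the convergence is monotone, that is, whether
\begin{equation}\label{e:mono}
|A_p(k+1)|_n\geq|A_p(k)|_n,
\end{equation}
and obtained the following partial answer.

\begin{theorem}[\cite{FMMSZ}]\label{t:known}
Let $p\in(1,\infty)$ and $n\geq2$.

(i) Inequality \eqref{e:mono} holds for every compact $A\subset\R^n$ if $k\geq\max\{n,(n-1)(n-2)\}$.

(ii) If $n\geq 2\left\lceil p\log2/\log(9/8)\right\rceil$, then \eqref{e:mono} fails for some compact $A\subset\R^n$ and some $k$.
\end{theorem}

The dimension in (ii) is about $11.8\,p$, so it says nothing about a fixed dimension once $p$ is large. At the endpoint $p=\infty$, where $q=1$, the sets in \eqref{e:average} increase with $k$ and \eqref{e:mono} always holds. One might therefore expect \eqref{e:mono} to hold whenever $p$ is large compared with $n$. Our first result shows that it does not.

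\begin{theorem}[Failure of monotonicity for all $p$]\label{t:twenty}
Let $n\geq20$, $p_0\in[1,\infty)$ and $\eta\in(0,1)$. There are origin-symmetric polytopes $K,L\subset\R^n$ such that $A=K\cup L$ satisfies
\begin{equation}\label{e:near}
(1-\eta)\conv A\subset K\cap L
\end{equation}
and
\[
|A_p(3)|_n<|A_p(2)|_n\qquad\text{for every }p\in[1,p_0].
\]
\end{theorem}

The dimension $20$ is smaller than that of Theorem~\ref{t:known}(ii) for every $p\geq1.7$. Condition \eqref{e:near} shows that closeness to a convex body does not restore monotonicity, even for $p=1$. Our second result concerns later steps.

\begin{theorem}[Failure of monotonicity at steps proportional to the dimension]\label{t:linear}
Let $p_0\in[1,\infty)$ and $\eta\in(0,1)$. In each of the following cases there is a union $A=K\cup L$ of two origin-symmetric polytopes in $\R^n$ which satisfies \eqref{e:near} and has the stated property for every $p\in[1,p_0]$.

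(i) If $k\geq2$ is given and $n\geq120k+48$, then $|A_p(k+1)|_n<|A_p(k)|_n$.

(ii) If $n\geq7800$, then $|A_p(k+1)|_n<|A_p(k)|_n$ simultaneously for all integers $k$ with $n/780\leq k\leq n/750$.
\end{theorem}

For $p=1$, part (i) removes the logarithm from the bound of \cite{FMMZ1}. We have not tried to optimize the constants. Let $k_0(n,p)$ be the least positive integer such that \eqref{e:mono} holds for all $k\geq k_0(n,p)$ and all compact star-shaped $A\subset\R^n$. Combining our results with Theorem~\ref{t:known}(i) and \cite{FLZ} gives
\begin{equation}\label{e:threshold}
\frac{n-48}{120}<k_0(n,p)\leq(n-1)(n-2),\qquad n\geq20,\quad 1\leq p<\infty .
\end{equation}
We do not settle the cases with $3\leq n\leq19$ that earlier work leaves open, and we do not close the gap in \eqref{e:threshold}.

Like the examples of \cite{FMMZ1}, ours are built on complementary subspaces. The difference is that they are small perturbations of a convex body. The first order term of the volume then does not depend on $p$. Up to a negative factor, it is the mean distance from a beta random variable to the grid $\frac1k\Z$, and this distance need not decrease as $k$ grows.

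In Section~\ref{s:main} we describe the sets, state the volume expansion and the inequalities for beta variables, and deduce Theorems~\ref{t:twenty} and~\ref{t:linear} from them. These two ingredients are proved in Sections~\ref{s:variation} and~\ref{s:beta}, respectively.

Section~\ref{s:inclusion} gives a substitute for \eqref{e:mono} that holds in every dimension. For $p>1$ the sets $k^{-\gamma_p/p}A_p[k]$ increase with $k$, where
\begin{equation}\label{e:gamma}
\gamma_p=(p-1)\left(1-2^{-1/(p-1)}\right).
\end{equation}
As $p\to\infty$ this number tends to $\log2$, which is best possible even for volumes. Section~\ref{s:functional} contains the functional counterpart and the remaining questions.

\section{Non-monotonicity of the volume of $L_p$-Minkowski averages}\label{s:main}

In this section we prove the two main theorems, assuming Theorem~\ref{t:expansion} and Proposition~\ref{t:beta} below.

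Fix integers $a,b\geq1$ with $N:=a+b\leq n$. Write a point of $\R^n$ as $x=(x',x'',x''')\in\R^a\times\R^b\times\R^{n-N}$, the last block being absent if $N=n$, and put
\[
u=\|x'\|_1,\qquad v=\|x''\|_1 .
\]

\begin{definition}\label{d:sets}
For $\e\in(0,\frac12]$ let
\begin{align*}
C&=\left\{x\colon u+v\leq1,\ \|x'''\|_\infty\leq1\right\},\\
K&=\left\{x\colon \tfrac{u}{1-\e}+v\leq1,\ \|x'''\|_\infty\leq1\right\},\\
L&=\left\{x\colon u+\tfrac{v}{1-\e}\leq1,\ \|x'''\|_\infty\leq1\right\},
\end{align*}
and let $A=K\cup L$.
\end{definition}

The sets $C,K,L$ are origin-symmetric polytopes, and
\begin{equation}\label{e:sandwich}
\conv A=C,\qquad (1-\e)C\subset K\cap L .
\end{equation}
Let $\Lambda$ have the beta distribution with parameters $a,b$. Its density on $[0,1]$ is proportional to $\lambda^{a-1}(1-\lambda)^{b-1}$. We set
\[
\delta_k(\lambda)=\dist\left(\lambda,\tfrac1k\Z\right),\qquad D_k(a,b)=\E\,\delta_k(\Lambda).
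\]
Both quantities lie in $[0,\frac12]$.

\begin{theorem}[Volume expansion for $L_p$-Minkowski averages]\label{t:expansion}
Let $p\in[1,\infty)$, $k\geq1$ and $0<\e\leq\frac1{n+p}$. Then the set $A$ of Definition~\ref{d:sets} satisfies
\[
\left|\frac{|A_p(k)|_n}{|C|_n}-1+N\e D_k(a,b)\right|\leq n(n+p)\e^2 .
\]
\end{theorem}

\begin{proposition}\label{t:beta}
(i) $D_3(10,10)-D_2(10,10)>0.0008$.

(ii) If $k\geq2$, $a=144$ and $a+b=120k+48$, then $D_{k+1}(a,b)>D_k(a,b)$.

(iii) If $a=900$, $N=a+b\geq7800$ and $N/780\leq k\leq N/750$, then $D_{k+1}(a,b)>D_k(a,b)$.
\end{proposition}

The expansion turns each of these inequalities into a counterexample.

\begin{corollary}\label{t:criterion}
Suppose that $\Delta:=D_{k+1}(a,b)-D_k(a,b)>0$. Let $p_0\geq1$ and
\[
0<\e<\frac{N\Delta}{2n(n+p_0)} .
\]
Then $|A_p(k+1)|_n<|A_p(k)|_n$ for every $p\in[1,p_0]$.
\end{corollary}

\begin{proof}
Since $N\leq n$ and $\Delta\leq\frac12$, we have $\e\leq\frac1{n+p}$. Theorem~\ref{t:expansion}, applied to $k$ and to $k+1$, gives
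\[
\frac{|A_p(k)|_n-|A_p(k+1)|_n}{|C|_n}\geq N\Delta\e-2n(n+p)\e^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twenty}]
Take $a=b=10$ and
\[
\e=\min\left\{\eta,\ \frac1{125\,n(n+p_0)}\right\}.
\]
By Proposition~\ref{t:beta}(i), Corollary~\ref{t:criterion} applies with $k=2$. The inclusion \eqref{e:near} follows from \eqref{e:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
For (i) take $a=144$ and $N=120k+48\leq n$. For (ii) take $a=900$ and $N=n$. By Proposition~\ref{t:beta}(ii) and (iii), we have $D_{k+1}(a,b)>D_k(a,b)$ for each of the finitely many $k$ in question. Choose $\e\leq\eta$ so small that Corollary~\ref{t:criterion} applies to all of them, and use \eqref{e:sandwich} again.
\end{proof}

\section{Volume expansion for $L_p$-Minkowski averages}\label{s:variation}

The proof of Theorem~\ref{t:expansion} has two steps. We first show that $A_p(k)$ and $A_1(k)$ differ only at order $\e^2$, and then we compute $A_1(k)$. For $s,t>0$ and $\theta\in[0,1]$ write
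\[
M_p^\theta(s,t)=\left((1-\theta)s^p+\theta t^p\right)^{1/p}.
\]

\begin{lemma}\label{t:means}
Let $p\in[1,\infty)$, $\e\in(0,\frac12]$ and $s,t\in[1-\e,1]$. Then
\[
M_1^\theta(s,t)\leq M_p^\theta(s,t)\leq e^{p\e^2/2}M_1^\theta(s,t).
\]
\end{lemma}

\begin{proof}
The first inequality is Jensen's. For the second we use Hoeffding's lemma \cite{Hoeffding}: a random variable $Y$ with mean zero and values in an interval of length $\ell$ satisfies $\E e^{pY}\leq e^{p^2\ell^2/8}$.

Put $M=M_1^\theta(s,t)$, and let $Y$ take the values $s/M-1$ and $t/M-1$ with probabilities $1-\theta$ and $\theta$. Then $\E Y=0$, and we may take $\ell=|s-t|/M\leq2\e$. Hence
\[
\left(M_p^\theta(s,t)/M\right)^p=\E(1+Y)^p\leq\E e^{pY}\leq e^{p^2\e^2/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{t:comparison}
For the set $A$ of Definition~\ref{d:sets}, every $p\in[1,\infty)$ and every $k\geq1$, one has
\begin{equation}\label{e:union}
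A_1(k)=\bigcup_{m=0}^k\left[\left(1-\tfrac mk\right)K+\tfrac mkL\right]
\end{equation}
and
\[
A_1(k)\subset A_p(k)\subset e^{p\e^2/2}A_1(k).
\]
\end{lemma}

\begin{proof}
Each point $x_i$ in \eqref{e:average} lies in $K$ or in $L$. Thus $A_p[k]$ is the union of the sets $C_1+_p\cdots+_pC_k$ with $C_i\in\{K,L\}$. By the result of \cite{LYZ} quoted in the introduction, these are Firey sums. If $m$ of the $C_i$ are equal to $L$, then $k^{-1/p}(C_1+_p\cdots+_pC_k)$ is the convex body with support function $M_p^{m/k}(h_K,h_L)$. For $p=1$ this gives \eqref{e:union}.

By \eqref{e:sandwich}, the ratios $h_K/h_C$ and $h_L/h_C$ take values in $[1-\e,1]$. Lemma~\ref{t:means} and homogeneity yield
\[
M_1^{m/k}(h_K,h_L)\leq M_p^{m/k}(h_K,h_L)\leq e^{p\e^2/2}M_1^{m/k}(h_K,h_L).
\]
These inequalities are inclusions between the corresponding convex bodies. Taking the union over $m$ completes the proof.
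\end{proof}

The next lemma describes the pieces of the union \eqref{e:union}.

\begin{lemma}\label{t:pieces}
For $\theta\in[0,1]$, the body $(1-\theta)K+\theta L$ consists of the points $x$ with $\|x'''\|_\infty\leq1$ and
\begin{equation}\label{e:constraints}
u+(1-\e)v\leq1-(1-\theta)\e,\qquad (1-\e)u+v\leq1-\theta\e .
\end{equation}
\end{lemma}

\begin{proof}
All the sets involved are products with the same cube, so we may assume $N=n$. For $\xi=(\xi',\xi'')\in\R^a\times\R^b$ put $s=\|\xi'\|_\infty$ and $t=\|\xi''\|_\infty$. Then
\[
h_K(\xi)=\max\{(1-\e)s,\,t\},\qquad h_L(\xi)=\max\{s,\,(1-\e)t\}.
\]
The inequalities $(1-\e)s>t$ and $(1-\e)t>s$ cannot both hold. Therefore
\begin{equation}\label{e:support}
(1-\theta)h_K(\xi)+\theta h_L(\xi)=\max\left\{(1-(1-\theta)\e)s,\ \theta s+(1-\theta)t,\ (1-\theta\e)t\right\}.
\end{equation}
On the other hand, the pairs $(u,v)\in[0,\infty)^2$ satisfying \eqref{e:constraints} form the polygon
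\[
Q=\conv\left\{(0,0),\ (1-(1-\theta)\e,0),\ (\theta,1-\theta),\ (0,1-\theta\e)\right\}.
\]
The points $x$ satisfying \eqref{e:constraints} form a convex body whose support function at $\xi$ is $\max_{(u,v)\in Q}(su+tv)$. This is the right-hand side of \eqref{e:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:expansion}]
Note that $\e\leq\frac13$ and $np\e^2\leq\frac14$. Write $u=r\lambda$ and $v=r(1-\lambda)$ with $r\geq0$ and $\lambda\in[0,1]$. The two conditions \eqref{e:constraints} become
\[
r\leq1-\frac{\e(\lambda-\theta)}{1-\e(1-\lambda)},\qquad r\leq1-\frac{\e(\theta-\lambda)}{1-\e\lambda}.
\]
The smaller of the two right-hand sides lies between $1-\frac{\e}{1-\e}|\lambda-\theta|$ and $1-\e|\lambda-\theta|$. We maximize it over $\theta\in\{0,\frac1k,\dots,1\}$. By \eqref{e:union} and Lemma~\ref{t:pieces},
\[
A_1(k)=\{x\colon r\leq\rho(\lambda),\ \|x'''\|_\infty\leq1\},
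\]
where $\rho$ is a continuous function with
\begin{equation}\label{e:rho}
1-\frac{\e}{1-\e}\,\delta_k(\lambda)\leq\rho(\lambda)\leq1-\e\,\delta_k(\lambda).
\end{equation}

The image of the Lebesgue measure on $\R^a\times\R^b$ under $(x',x'')\mapsto(u,v)$ is a constant multiple of
\[
u^{a-1}v^{b-1}\,du\,dv=r^{N-1}\lambda^{a-1}(1-\lambda)^{b-1}\,dr\,d\lambda .
\]
The body $C$ corresponds to $r\leq1$. Integrating in $r$, we obtain
\[
\frac{|A_1(k)|_n}{|C|_n}=\E\,\rho(\Lambda)^N .
\]
For $y\in[0,1]$ one has $1-Ny\leq(1-y)^N\leq1-Ny+\frac12N^2y^2$. Since $\delta_k\leq\frac12$ and $\e\leq\frac12$, it follows from \eqref{e:rho} that
\begin{equation}\label{e:pone}
-N\e^2\leq\frac{|A_1(k)|_n}{|C|_n}-1+N\e D_k(a,b)\leq\frac{N^2\e^2}{8}.
\end{equation}
Finally, Lemma~\ref{t:comparison} and the inclusion $A_1(k)\subset C$ give
\[
0\leq\frac{|A_p(k)|_n-|A_1(k)|_n}{|C|_n}\leq e^{np\e^2/2}-1\leq np\e^2 .
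\]
Adding this to \eqref{e:pone} and using $N\leq n$ proves the theorem.
\end{proof}

\section{Distances from beta variables to grids}\label{s:beta}

In this section we prove Proposition~\ref{t:beta}. Part (i) is a direct computation. Parts (ii) and (iii) follow from a pointwise bound and a variance estimate. We write $y_+=\max\{y,0\}$.

\begin{proof}[Proof of Proposition~\ref{t:beta}(i)]
Let $a=b=10$ and $T(x)=\E(x-\Lambda)_+$. For $\lambda\in[0,1]$ and $w=|\lambda-\frac12|$ we have
\[
\delta_2(\lambda)=w-2\left(w-\tfrac14\right)_+,\qquad
\delta_3(\lambda)=\tfrac16-w+2\left(w-\tfrac16\right)_+-2\left(w-\tfrac13\right)_+ .
\]
The law of $\Lambda$ is symmetric about $\frac12$, so $\E(|\Lambda-\frac12|-c)_+=2T(\frac12-c)$ for $c\in[0,\frac12]$. Hence
\begin{equation}\label{e:difference}
\begin{split}
D_3(10,10)-D_2(10,10)&=\tfrac16-4T\left(\tfrac12\right)+4T\left(\tfrac13\right)+4\left[T\left(\tfrac14\right)-T\left(\tfrac16\right)\right]\\
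&\geq\tfrac16-4T\left(\tfrac12\right)+4T\left(\tfrac13\right),
\end{split}
\end{equation}
because $T$ is nondecreasing.

Let $B_{m,x}$ be a binomial variable with $m$ trials and success probability $x$. The variable $\Lambda$ is distributed as the tenth smallest of $19$ independent uniform points of $[0,1]$. Thus
\[
T'(x)=\mathbb P(\Lambda\leq x)=\mathbb P(B_{19,x}\geq10)=\frac1{20}\frac{d}{dx}\,\E(B_{20,x}-10)_+ ,
\]
where the last equality is the formula for the derivative of a Bernstein polynomial. Since $T(0)=0$,
\[
T(x)=\frac1{20}\sum_{j=11}^{20}(j-10)\binom{20}{j}x^j(1-x)^{20-j}.
\]
At $x=\frac12$ the sum telescopes, since $(j-10)\binom{20}{j}=10\left[\binom{19}{j-1}-\binom{19}{j}\right]$. We get
\[
4T\left(\tfrac12\right)=2^{-20}\binom{20}{10}=\frac{184756}{1048576}<0.176198 .
\]
At $x=\frac13$ we keep only the first three terms:
\[
4T\left(\tfrac13\right)\geq\frac{167960\cdot2^9+2\cdot125970\cdot2^8+3\cdot77520\cdot2^7}{5\cdot3^{20}}=\frac{36051968}{3486784401}>0.010339 .
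\]
The right-hand side of \eqref{e:difference} therefore exceeds
\[
0.166666-0.176198+0.010339=0.000807 .\qedhere
\]
\end{proof}

For the other two parts we concentrate $\Lambda$ slightly to the right of $\frac1k$. There the nearest point of the grid moves away when $k$ is replaced by $k+1$.

\begin{lemma}\label{t:pointwise}
Let $k\geq2$ and $\mu_k=\frac6{5k+2}$. For every $\lambda\in[0,1]$,
\begin{equation}\label{e:pointwise}
k(k+1)\left[\delta_{k+1}(\lambda)-\delta_k(\lambda)\right]\geq1-10k|\lambda-\mu_k| .
\end{equation}
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Psi(\lambda)$ and the right-hand side by $R(\lambda)$. For $k\geq2$ we have
\[
\frac1k\leq\mu_k\leq\frac3{2(k+1)},\qquad k\mu_k<\frac65,\qquad k\left(\mu_k-\frac1{k+1}\right)=\frac{k(k+4)}{(5k+2)(k+1)}\geq\frac15 .
\]
Consequently
\begin{equation}\label{e:tails}
R(\lambda)\leq-1\ \text{ for }\lambda\leq\tfrac1{k+1},\qquad R(\lambda)\leq13-10k\lambda\leq-2\ \text{ for }\lambda\geq\tfrac3{2k}.
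\end{equation}

Suppose first that $\frac1{k+1}\leq\lambda\leq\frac3{2k}$. We have $\Psi\geq\Psi_0$ everywhere, where
\[
\Psi_0(\lambda)=k(k+1)\left[\min\left\{\lambda-\frac1{k+1},\ \frac2{k+1}-\lambda\right\}-\left|\lambda-\frac1k\right|\right].
\]
The function $\Psi_0$ is concave. At the points $\frac1{k+1}$, $\mu_k$, $\frac3{2k}$ it takes the values $-1$, $1$, $-2$. By \eqref{e:tails} and $R(\mu_k)=1$, we have $\Psi_0\geq R$ at these three points. Since $R$ is affine between consecutive ones, $\Psi_0\geq R$ on the whole interval.

For the remaining $\lambda$, let $\frac m{k+1}$ be a nearest point of $\frac1{k+1}\Z$. Then
\[
\delta_k(\lambda)\leq\left|\lambda-\frac mk\right|\leq\delta_{k+1}(\lambda)+\frac m{k(k+1)},
\]
so that $\Psi(\lambda)\geq-m$. If $\lambda\leq\frac1{k+1}$, then $m\leq1$, and \eqref{e:tails} gives \eqref{e:pointwise}. The same is true if $\lambda\geq\frac3{2k}$ and $m\leq2$. If $\lambda\geq\frac3{2k}$ and $m\geq3$, then $k\lambda\geq\frac k{k+1}\left(m-\frac12\right)\geq\frac{2m-1}3$, and so
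\[
R(\lambda)\leq13-\frac{10(2m-1)}3=\frac{49-20m}3\leq-m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:beta}(ii) and (iii)]
The variable $\Lambda$ has mean $\mu=a/N$ and variance
\[
\frac{\mu(1-\mu)}{N+1}<\frac{\mu^2}a .
\]
Taking expectations in \eqref{e:pointwise} and using the Cauchy-Schwarz inequality, we find
\begin{equation}\label{e:mean}
k(k+1)\left[D_{k+1}(a,b)-D_k(a,b)\right]>1-10\,|k\mu-k\mu_k|-\frac{10k\mu}{\sqrt a}.
\end{equation}

In case (ii) we have $\mu=\frac{144}{120k+48}=\mu_k$, $k\mu<\frac65$ and $\sqrt a=12$. So the right-hand side of \eqref{e:mean} is positive.

In case (iii) we have $k\geq10$, and both $k\mu=\frac{900k}N$ and $k\mu_k=\frac{6k}{5k+2}$ lie in $\left[\frac{15}{13},\frac65\right]$. This interval has length $\frac3{65}$, and $\sqrt a=30$. So the right-hand side of \eqref{e:mean} is at least $1-\frac6{13}-\frac25>0$.
\end{proof}

\section{A sharp inclusion for $L_p$-Minkowski sums}\label{s:inclusion}

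Inequality \eqref{e:mono} asks that the volume radius of $A_p[k]$ grow by the factor $(1+\frac1k)^{1/p}$ at the $k$-th step. For $p>1$ a fixed power of this factor is always attained, whatever the dimension. Put
\[
c_{k,p}=\left(1-\frac{1-2^{1-q}}k\right)^{-1/q}.
\]

\begin{theorem}[Inclusion between consecutive $L_p$-sums]\label{t:inclusion}
Let $p\in(1,\infty)$ and $k\geq1$. For every $A\subset\R^n$ and every $t\in[1,c_{k,p}]$, one has
\[
t\,A_p[k]\subset A_p[k+1].
\]
If $n\geq k$, there is a finite set $A\subset\R^n$ for which the inclusion fails for every $t>c_{k,p}$.
\end{theorem}

\begin{proof}
Let $x=\sum_{i=1}^k\alpha_ix_i$ with $x_i\in A$, $\alpha_i\geq0$ and $\sum\alpha_i^q=1$. We may assume that $\alpha_1^q\geq\frac1k$. For $s\in[0,\frac12]$ write
\[
x=s\alpha_1x_1+(1-s)\alpha_1x_1+\sum_{i=2}^k\alpha_ix_i,
\]
and let $\nu(s)$ be the $\ell_q$-norm of these $k+1$ coefficients. Then $\nu$ is continuous, $\nu(0)=1$, and
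\[
\nu\left(\tfrac12\right)^q=1-\left(1-2^{1-q}\right)\alpha_1^q\leq c_{k,p}^{-q}.
\]
Hence $\nu(s)=1/t$ for some $s$, which means that $tx\in A_p[k+1]$.

Now let $A=\{e_1,\dots,e_k\}$ consist of $k$ standard basis vectors, and let $x=k^{-1/q}\sum e_i\in A_p[k]$. Suppose that $tx\in A_p[k+1]$ with $t>0$. Each $e_i$ must occur among the $k+1$ summands, so one of them occurs twice and the others once. By the convexity of $s\mapsto s^q$,
\[
1\geq\frac{t^q}k\left(k-1+2^{1-q}\right),
\]
that is, $t\leq c_{k,p}$.
\end{proof}

\begin{corollary}\label{t:exponent}
Let $p\in(1,\infty)$, and let $\gamma_p$ be given by \eqref{e:gamma}. The sets $k^{-\gamma_p/p}A_p[k]$ increase with $k$. Moreover, let $\gamma_p^*$ be the largest $\gamma$ such that
\begin{equation}\label{e:exponent}
|A_p[k+1]|_n\geq\left(1+\frac1k\right)^{\gamma n/p}|A_p[k]|_n
\end{equation}
for all $n$, all $k$ and all compact $A\subset\R^n$. Then $\gamma_p\leq\gamma_p^*\leq\log2$. In particular, $\gamma_p^*\to\log2$ as $p\to\infty$.
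\end{corollary}

\begin{proof}
Since $p/q=p-1$ and $q-1=1/(p-1)$, we have
\[
\log c_{k,p}\geq\frac{1-2^{1-q}}{qk}=\frac{\gamma_p}{pk}\geq\frac{\gamma_p}p\log\left(1+\frac1k\right).
\]
Theorem~\ref{t:inclusion} now gives the first assertion, and with it $\gamma_p\leq\gamma_p^*$.

For the upper bound we use the sets of \cite{FMMZ1}. Let $\R^n=(\R^d)^k$, let $B_i$ be the cube $[-1,1]^d$ in the $i$-th factor, and let $A=B_1\cup\dots\cup B_k$. Then $A_p[k]$ contains $X=B_1+_p\cdots+_pB_k$, which has positive volume. An $L_p$-sum of $k+1$ of the cubes has volume zero unless every $B_i$ occurs in it. In that case one cube occurs twice, and $B_i+_pB_i=2^{1/p}B_i$ shows that the sum has volume $2^{d/p}|X|_n$. Hence
\[
|A_p[k+1]|_n\leq k\,2^{d/p}\,|A_p[k]|_n .
\]
Comparing this with \eqref{e:exponent} and letting $d\to\infty$, we get $\gamma k\log(1+\frac1k)\leq\log2$. Letting $k\to\infty$ gives $\gamma\leq\log2$. The last assertion follows since $\gamma_p\to\log2$.
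\end{proof}

\section{A functional counterpart and the remaining cases}\label{s:functional}

The first order term in Theorem~\ref{t:expansion} has a meaning for functions. Given a bounded function $f$ on a convex set $S$, its $k$-fold supremal convolution is
\[
f^{*k}(x)=\sup\left\{\frac1k\sum_{i=1}^kf(x_i)\colon x_i\in S,\ \frac1k\sum_{i=1}^kx_i=x\right\}.
\]
Sharp lower bounds for $\int_S(f^{*k}-f)$ were studied by van Hintum, Spink and Tiba \cite{HST}. It turns out that these integrals need not be monotone in $k$, even when $f$ is the maximum of two linear functions.

\begin{theorem}[Failure of monotonicity for supremal convolutions]\label{t:functional}
Let $a,b\geq1$ and $N=a+b$. Equip the simplex $S=\{x\in[0,\infty)^N\colon\sum x_i=1\}$ with its uniform probability measure $\sigma$, and let
\[
f(x)=\max\{x_1+\dots+x_a,\ x_{a+1}+\dots+x_N\}.
\]
Then $\int_Sf^{*k}\,d\sigma=1-D_k(a,b)$ for all $k\geq1$. In particular, one can have
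\[
\int_Sf^{*(k+1)}\,d\sigma<\int_Sf^{*k}\,d\sigma
\]
on a simplex of dimension $19$ for $k=2$, and of dimension $120k+47$ for any given $k\geq2$.
\end{theorem}

\begin{proof}
Put $\lambda(x)=x_1+\dots+x_a$, so that $f(x)=1-\dist(\lambda(x),\Z)$. Suppose that $x$ is the average of $y_1,\dots,y_k\in S$. The triangle inequality gives
\[
\sum_{i=1}^k\dist(\lambda(y_i),\Z)\geq\dist(k\lambda(x),\Z)=k\,\delta_k(\lambda(x)),
\]
with equality if all but at most one of the numbers $\lambda(y_i)$ belong to $\{0,1\}$.

Such points $y_i$ exist. Indeed, write $x=\lambda(x)y+(1-\lambda(x))z$ with $y,z\in S$, $\lambda(y)=1$ and $\lambda(z)=0$. Choose $\lambda_1,\dots,\lambda_k\in[0,1]$ with sum $k\lambda(x)$, at most one of which is not an integer, and take $y_i=\lambda_iy+(1-\lambda_i)z$.

Therefore $f^{*k}(x)=1-\delta_k(\lambda(x))$. Under $\sigma$ the function $\lambda$ has the beta distribution with parameters $a,b$, which proves the formula. The last assertion follows from Proposition~\ref{t:beta}(i) and (ii).
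\end{proof}

Two questions are left open. The first is the least dimension in which \eqref{e:mono} fails for a given $p\in(1,\infty)$. By Theorems~\ref{t:known} and~\ref{t:twenty} it is at most
\[
\min\left\{20,\ 2\left\lceil\frac{p\log2}{\log(9/8)}\right\rceil\right\}.
\]
The second is the order of $k_0(n,p)$, which \eqref{e:threshold} places between linear and quadratic. We expect the lower bound to give the right order, but we have no proof.

\begin{conjecture}[Linear threshold for monotonicity]
There is an absolute constant $c>0$ such that \eqref{e:mono} holds for every $p\in[1,\infty)$, every compact star-shaped set $A\subset\R^n$ and every $k\geq cn$.
\end{conjecture}

\end{document}
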